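\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Dimension of the petit \'etale topos]{The dimension of the petit \'etale topos in arbitrary characteristic}
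\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hemelaer defined the dimension of a Grothendieck topos through its smallest $n$-pure subtoposes. He proved that a variety, or an excellent regular scheme, of characteristic $0$ and Krull dimension $d$ has a petit \'etale topos of dimension $2d$. We treat all locally Noetherian schemes. We describe the smallest $n$-pure subtoposes, prove that there is never a boundary, and give a closed formula for the dimension that holds for every regular scheme. For a scheme of finite type over $\Z$ or over a field of characteristic $p$, of Krull dimension $d\geq 1$ and with arbitrary singularities, the dimension is $d+1$. In particular it is $2$ for curves over finite fields, which answers a question of Hemelaer. We also determine exactly which dimensions occur among excellent schemes, and among Noetherian schemes, of a given Krull dimension. The main new ingredient is a non-vanishing theorem: $\HH^{c+1}_{\m}(R,\Z/p)\neq 0$ for every Noetherian local ring $R$ of dimension $c\geq 1$ and residue characteristic $p$.
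\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

In \cite{hemelaer}, Hemelaer shows that a Grothendieck topos $\E$ has a smallest $(n-1)$-pure subtopos $\E_{\leq n}$ for every $n$. These subtoposes form an increasing chain. The stage at which the chain becomes constant is the \emph{dimension} of $\E$, and $\E$ is \emph{without boundary} if the union of the chain is all of $\E$. For sheaves on a manifold, both notions have their usual meaning.

The main calculation in \cite{hemelaer} concerns the petit \'etale topos $X_\et$ of a scheme $X$ of characteristic $0$ and Krull dimension $d$. It gives $\dim X_\et=2d$ if $X$ is excellent and regular or if $X$ is a variety, and $\dim X_\et\leq 2d$ if $X$ is locally Noetherian \cite[Corollary 9.7, Proposition 9.8, Corollary 9.9]{hemelaer}. Outside characteristic $0$, Hemelaer obtains the value $2$ for $\Spec\Z$. He leaves the general case open, and asks in particular about curves over finite fields. The obstacle is that purity refers to all constant coefficients, including $p$-groups at points of characteristic $p$.

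Here we carry out the calculation in all characteristics. For a point $x$ of a locally Noetherian scheme $X$, write $c(x)=\dim\Ocal_{X,x}$ and put
\begin{equation}\label{eq:nu}
\nu(x)=\begin{cases}
c(x)+1 & \text{if $\operatorname{char}\kappa(x)>0$ and $c(x)\geq 1$,}\\
2c(x) & \text{otherwise.}
\end{cases}
\end{equation}
Our main result (Theorem \ref{thm:main}) is that $X_\et$ never has a boundary, and that for $X$ nonempty
\begin{equation}\label{eq:main}
\dim X_\et~\leq~\sup\{\nu(x) : x\in X\text{ locally closed}\},
\end{equation}
with equality for every regular $X$. Equality also holds for every scheme of finite type over a field or over $\Z$, however singular (Corollary \ref{cor:finite-type}). A variety in characteristic $p$ or an arithmetic scheme, of Krull dimension $d\geq 1$, therefore has a topos of dimension $d+1$. So curves over finite fields are two-dimensional, like $\Spec\Z$, but the value $2d$ is already wrong for surfaces.

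One would like equality in \eqref{eq:main} for all Noetherian schemes. This is false, and we determine precisely which values occur (Theorem \ref{thm:range}). For an excellent scheme of Krull dimension $d\geq 2$, they are $2d-2$, $2d-1$ and $2d$ in characteristic $0$, and $d$ and $d+1$ in characteristic $p$. Without excellence the dimension can be as small as $2$, whatever $d\geq 2$ is, and no smaller.

The lower bounds at regular points come from the purity theorems of Zariski--Nagata, Gabber \cite{fujiwara-purity} and \v{C}esnavi\v{c}ius--Scholze \cite{CS}. The upper bound needs a statement in the opposite direction, which resembles Grothendieck's non-vanishing theorem for coherent local cohomology. We prove (Theorem \ref{thm:nonvanishing}) that
\[
\HH^{c+1}_\m(R,\Z/p)\neq 0
\]
for every Noetherian local ring $(R,\m)$ of dimension $c\geq 1$ and residue characteristic $p$. For $\Fp$-algebras this lies within reach of classical Artin--Schreier theory; see \cite[Proposition 4.3]{cass} for calculations in lower degrees. In mixed characteristic it appears to be new. The closest earlier result that we know is due to Kurihara \cite{kurihara}, who relates the cyclic $p$-extensions of an absolutely unramified complete discretely valued field to Witt vectors over its residue field. His result suggested that the cohomology classes we need should exist, but it is not used in the proof.

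\subsection{Outline of the article}

Section \ref{sec:subtopos} recalls the definitions and describes $(X_\et)_{\leq n}$ in terms of Hemelaer's \'etale-dimension at a point. The argument is the one familiar from the theory of \'etale depth \cite[Expos\'e XIV]{sga2}.

Section \ref{sec:local} contains the non-vanishing theorem. A trace map reduces it to finding classes of arbitrarily large order on a power series ring. We deduce that the \'etale-dimension at $x$ is at most $\nu(x)$, with equality at regular points.

Section \ref{sec:global} draws the global conclusions. For regular schemes we also list the points of each $(X_\et)_{\leq n}$.

Section \ref{sec:range} determines the possible dimensions for singular schemes, and shows that the Noetherian hypothesis cannot be removed.

Appendix \ref{app} constructs the classes of large order in mixed characteristic, by tilting and descent along the cyclotomic tower.

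All toposes are Grothendieck toposes over the topos of sets. Cohomology of a scheme, or of a ring, is \'etale cohomology. We regard a point of a scheme $X$ as a point of $X_\et$ by choosing a geometric point above it.

\section{The smallest \texorpdfstring{$n$}{n}-pure subtopos of a petit \'etale topos}\label{sec:subtopos}

\subsection{Pure monomorphisms and dimension}

We recall what we need from \cite[Sections 6 and 7]{hemelaer}. By \emph{constant coefficients in degree $i$} we mean a set if $i=0$, a group if $i=1$, and an abelian group if $i\geq 2$.

For $n\geq 0$, a geometric morphism $\rho:\F\to\E$ is \emph{$n$-pure} if the maps
\[
\HH^i(\E/Y,A)\longrightarrow\HH^i(\F/\rho^*Y,A)
\]
are bijective for all objects $Y$, all $i\leq n$ and all constant coefficients $A$ in degree $i$. It is $(-1)$-pure if these maps are injective for $i=0$. A monomorphism $V\hookrightarrow Y$ in $\E$ is $n$-pure if $\E/V\to\E/Y$ is.

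The $(n-1)$-pure monomorphisms are the dense monomorphisms of a Lawvere--Tierney topology, and $\E_{\leq n}$ is the corresponding subtopos \cite[\S 7.1]{hemelaer}. Consequently, purity of $V\hookrightarrow Y$ can be tested on a covering of $Y$, and it is inherited by every subobject of $Y$ containing $V$.

The topos $\E$ is without boundary exactly when a monomorphism that is $n$-pure for all $n$ is invertible. In that case, $\dim\E\leq n$ means that every $(n-1)$-pure monomorphism is invertible. Only the empty topos has dimension $-1$.

\subsection{\'Etale disks}

A scheme $Y$ is \emph{$(-1)$-connected} if it is nonempty. For $n\geq 0$, it is \emph{$n$-connected} if it is nonempty and connected, and $\HH^i(Y,A)$ is trivial for $1\leq i\leq n$ and all constant coefficients $A$ in degree $i$.

Let $X$ be locally Noetherian and $x\in X$. Put $D_x=\Spec\Ocal_{X,x}^{\sh}$, and let $U_x\subset D_x$ be the complement of the closed point. Following \cite[Definition 9.13]{hemelaer}, the \emph{\'etale-dimension} $e(x)\in\{0,1,\dots,\infty\}$ is characterized by
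\[
e(x)>n\quad\Longleftrightarrow\quad U_x\text{ is $(n-1)$-connected}\qquad(n\geq 0).
\]
It depends only on $(D_x)_{\mathrm{red}}$, so it is unchanged along \'etale morphisms and on passing to $X_{\mathrm{red}}$. We have $e(x)=0$ if and only if $c(x)=0$.

The usual formula for the stalks of higher direct images gives the following.

\begin{proposition}[{\cite[Proposition 9.2]{hemelaer}}]\label{prop:fibers}
An open immersion $V\subseteq Y$ of locally Noetherian schemes is $n$-pure if and only if $V\times_YD_y$ is $n$-connected for all $y\in Y$.
\end{proposition}

\subsection{A pointwise criterion}

\begin{proposition}\label{prop:pointwise}
Let $X$ be locally Noetherian and $n\geq 0$. A monomorphism in $X_\et$ is $(n-1)$-pure if and only if it is bijective on the stalks at all points $x$ with $e(x)\leq n$.
\end{proposition}
\begin{proof}
Both conditions can be tested on a covering of the codomain. So we may assume that the monomorphism is an open immersion $V\subseteq Y$, with $Y$ affine and \'etale over $X$. We must show that it is $(n-1)$-pure if and only if $e(y)>n$ for all $y\in Y-V$.

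Suppose that it is $(n-1)$-pure and that $y\notin V$. Then $Y-\cl{y}$ contains $V$, so it is $(n-1)$-pure in $Y$. Its pullback to $D_y$ is $U_y$. Hence $e(y)>n$ by Proposition \ref{prop:fibers}.

Conversely, suppose that $e(y)>n$ for all $y\notin V$. We show by induction on $c(y)$ that $W_y=V\times_YD_y$ is $(n-1)$-connected. If $y\in V$, then $W_y=D_y$ and this is clear. Otherwise $W_y$ is open in $U_y$. Take $y'\in U_y$, with image $z\in Y$. Since $D_y\to Y$ is pro-\'etale, we have $D_{y'}\simeq D_z$ over $Y$, and $c(z)=c(y')<c(y)$. So $W_y\times_{U_y}D_{y'}\simeq W_z$ is $(n-1)$-connected. By Proposition \ref{prop:fibers}, the inclusion $W_y\subseteq U_y$ is $(n-1)$-pure. As $U_y$ is $(n-1)$-connected, so is $W_y$.
\end{proof}

\begin{theorem}\label{thm:subtopos}
Let $X$ be locally Noetherian and $n\geq 0$. Then $(X_\et)_{\leq n}$ is the smallest subtopos of $X_\et$ containing all points $z$ with $e(z)\leq n$. A point $x$ lies in $(X_\et)_{\leq n}$ if and only if $\{z\in\cl{x}: e(z)\leq n\}$ is dense in $\cl{x}$.
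\end{theorem}
\begin{proof}
A point lies in a subtopos if and only if its stalk functor inverts the corresponding dense monomorphisms. So the first statement is a reformulation of Proposition \ref{prop:pointwise}.

Suppose that the set in the second statement is not dense. Then $x$ has an open neighborhood $Y$ with $e>n$ on $Y\cap\cl{x}$. The inclusion $Y-\cl{x}\subseteq Y$ is $(n-1)$-pure and is not bijective at $x$, so $x$ does not lie in $(X_\et)_{\leq n}$.

Suppose that the set is dense. Let $V\subseteq Y$ be $(n-1)$-pure with $Y$ \'etale over $X$, and let $y\in Y$ lie over $x$. Then $y$ is a generic point of $Y\times_X\cl{x}$, which is \'etale over $\cl{x}$. So the image of $\cl{y}$ contains a nonempty open subset of $\cl{x}$, and $\cl{y}$ contains a point with $e\leq n$. That point lies in $V$ by Proposition \ref{prop:pointwise}, and therefore $y\in V$. Thus every $(n-1)$-pure monomorphism is bijective at $x$.
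\end{proof}

\section{Calculation of the \'etale-dimension at a point}\label{sec:local}

\subsection{Results from the literature}\label{ssec:literature}

\begin{theorem}[Formal gluing; Fujiwara--Gabber {\cite{fujiwara-tubular}}, Bhatt--Mathew {\cite[Corollary 1.17]{BM}}]\label{thm:gluing}
Let $R\to S$ be a ring map and $I\subseteq R$ a finitely generated ideal such that $R/I^s\to S/I^sS$ is bijective for all $s$. Then $R\Gamma_{V(I)}(R,\Lambda)\simeq R\Gamma_{V(IS)}(S,\Lambda)$ for every torsion abelian group $\Lambda$.
\end{theorem}

\begin{theorem}[Purity]\label{thm:purity}
Let $(R,\m)$ be a strictly henselian regular local ring of dimension $c\geq 1$, and let $\ell$ be any prime.
\begin{enumerate}
\item If $c\geq 2$, every finite \'etale cover of the punctured spectrum of $R$ is trivial \textup{(Zariski--Nagata \cite[Expos\'e X, Th\'eor\`eme 3.4]{sga2})}.
\item If $\ell$ is invertible in $R$, then $\HH^i_\m(R,\Z/\ell)=0$ for $i<2c$ \textup{(Gabber \cite{fujiwara-purity})}.
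\item In all cases, $\HH^i_\m(R,\Z/\ell)=0$ for $i\leq c$ \textup{(\v{C}esnavi\v{c}ius--Scholze \cite[Theorem 1.1.1]{CS})}.
\end{enumerate}
\end{theorem}

We also use Artin--Schreier--Witt theory. Write $W_n$ for Witt vectors of length $n$ and $\varphi$ for their Frobenius. On the \'etale site of an $\Fp$-scheme, the sequence
\begin{equation}\label{eq:ASW}
0\longrightarrow\Z/p^n\longrightarrow W_n\Ocal\xrightarrow{\ \varphi-1\ }W_n\Ocal\longrightarrow 0
\end{equation}
is exact. For a quasi-coherent ideal $\mathcal{I}\subseteq\Ocal$, the sheaf $W_n\mathcal{I}$ is an iterated extension of copies of $\mathcal{I}$, so it is acyclic on affine schemes. On an affine scheme, its cohomology with supports in $V(f_1,\dots,f_s)$ is therefore computed by the extended \v{C}ech complex of the opens $D(f_i)$.

For a ring $S$ we abbreviate $S[x_1^{1/p^\infty},\dots,x_r^{1/p^\infty}]$ to $S[x^{1/p^\infty}]$. If $S$ is a perfect $\Fp$-algebra, then Teichm\"uller representatives give an isomorphism
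\begin{equation}\label{eq:witt-monomials}
W_n(S)[x^{1/p^\infty}]\simeq W_n(S[x^{1/p^\infty}]),
\end{equation}
because both sides are flat over $\Z/p^n$ and the map is bijective modulo $p$. The same holds with some of the $x_i$ inverted.

\subsection{Classes of large order on power series rings}

Let $N$ be an abelian group with an automorphism $\varphi$, and let $r\geq 1$. Put
\[
T_r(N)=\bigoplus_{a\in(\Z[1/p]_{>0})^r}N\,x^{-a},\qquad\varphi(b\,x^{-a})=\varphi(b)\,x^{-pa},
\]
and let $C_r(N)$ be the cokernel of $\varphi-1$ on $T_r(N)$. We write $\mathbf{1}=(1,\dots,1)$.

\begin{lemma}\label{lem:shift}
The map $\varphi-1$ is injective on $T_r(N)$. The map $N\to C_r(N)$ given by $b\mapsto b\,x^{-\mathbf{1}}$ is also injective.
\end{lemma}
\begin{proof}
In a nonzero element $t$, choose a nonzero term $b\,x^{-a}$ with $a_1$ maximal. The coefficient of $x^{-pa}$ in $(\varphi-1)t$ is then $\varphi(b)\neq 0$.

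Define $T_r(N)\to N$ by sending $b\,x^{-p^s\mathbf{1}}$ to $\varphi^{-s}(b)$ for $s\in\Z$, and all other terms to $0$. This map kills the image of $\varphi-1$, and it is a retraction of $b\mapsto b\,x^{-\mathbf{1}}$.
\end{proof}

A \emph{Cohen ring} is a complete discrete valuation ring with uniformizer $p$. Its residue field need not be perfect.

\begin{proposition}\label{prop:large-order}
Let $p$ be a prime and $c,n\geq 1$. In each of the following cases, $\HH^q_\m(A,\Z/p^n)$ contains an element of order $p^n$:
\begin{enumerate}
\item $A=\kappa[[x_1,\dots,x_c]]$ with $\kappa$ algebraically closed of characteristic $0$, and $q=2c$;
\item $A=\kappa[[x_1,\dots,x_c]]$ with $\kappa$ a field of characteristic $p$, and $q=c+1$;
\item $A=O[[x_1,\dots,x_{c-1}]]$ with $O$ a Cohen ring, and $q=c+1$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{thm:gluing} we may replace power series by polynomials, and take supports in the corresponding closed point.

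(1) The group is $\HH^{2c}_{\{0\}}(\Aff^c_\kappa,\Z/p^n)\simeq\Z/p^n$, by purity for smooth pairs \cite[Expos\'e XVI, \S 3]{sga4}.

(2) By topological invariance of the \'etale site we may pass to $k[x^{1/p^\infty}]$, with $k$ the perfect closure of $\kappa$. By \eqref{eq:witt-monomials}, the extended \v{C}ech complex of $W_n\Ocal$ is the tensor product of $W_n(k)$ with the $c$ two-term complexes $\Z[x_i^{1/p^\infty}]\to\Z[x_i^{\pm1/p^\infty}]$. Its only cohomology is $T_c(W_n(k))$, in degree $c$. By \eqref{eq:ASW}, the group in question is $C_c(W_n(k))$. It contains $W_n(k)$ by Lemma \ref{lem:shift}.

(3) Suppose that $c=1$, and put $K=O[1/p]$. By Eisenstein's criterion, $K(\zeta_{p^\infty})/K$ is totally ramified with group $\Z_p^\times$. So there is a character in $\HH^1(K,\Z/p^n)$ that is surjective on inertia. The exact sequence
\[
\HH^1(O,\Z/p^n)\longrightarrow\HH^1(K,\Z/p^n)\longrightarrow\HH^2_\m(O,\Z/p^n)
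\]
shows that its image has order $p^n$. The case $c\geq 2$ is Proposition \ref{prop:appendix}.
\end{proof}

\subsection{The non-vanishing theorem}

A complete local ring may be a finite extension of a power series ring whose degree is divisible by $p$. This is the reason for allowing $n$ to vary above.

\begin{lemma}\label{lem:trace}
Let $A\subseteq R$ be a finite extension of Noetherian local rings, with $A$ a normal domain. Fix a degree $q$ and a prime $p$. If $\HH^q_\m(A,\Z/p^n)$ contains an element of order $p^n$ for every $n$, then $\HH^q_\m(R,\Z/p)\neq 0$.
\end{lemma}
\begin{proof}
Let $\pi:\Spec R\to\Spec A$ be the induced map, let $\eta$ be the inclusion of the generic point of $\Spec A$, and put $\Lambda=\Z/p^n$. The strict henselizations of $A$ are domains, so $\eta_*\Lambda=\Lambda$.

Let $\delta\geq 1$ be the number of points in the geometric generic fiber of $\pi$. Summation over these points is a map $\eta^*\pi_*\Lambda\to\Lambda$. Its adjoint is a map $\pi_*\Lambda\to\eta_*\Lambda=\Lambda$, and the composite $\Lambda\to\pi_*\Lambda\to\Lambda$ is multiplication by $\delta$. Hence multiplication by $\delta$ on $\HH^q_\m(A,\Lambda)$ factors through $\HH^q_\m(A,\pi_*\Lambda)=\HH^q_\m(R,\Lambda)$.

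Suppose that $\HH^q_\m(R,\Z/p)=0$. The sequences $0\to\Z/p\to\Z/p^n\to\Z/p^{n-1}\to 0$ then show that $\HH^q_\m(R,\Z/p^n)=0$ for all $n$. So $p^n$ divides $\delta$ for all $n$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:nonvanishing}
Let $(R,\m)$ be a Noetherian local ring of dimension $c\geq 1$, with residue field $\kappa$.
\begin{enumerate}
\item If $\kappa$ has characteristic $p>0$, then $\HH^{c+1}_\m(R,\Z/p)\neq 0$.
\item If $\kappa$ is algebraically closed of characteristic $0$, then $\HH^{2c}_\m(R,\Z/p)\neq 0$ for every prime $p$.
\end{enumerate}
\end{theorem}

Part (2) expresses the familiar existence of a fundamental class. We include it because it has the same proof.

\begin{proof}
By Theorem \ref{thm:gluing} we may assume that $R$ is complete. We use the Cohen structure theorem \cite[\S\S 28--29]{matsumura}. If $R$ contains a field, then a system of parameters makes $R$ a finite extension of $\kappa[[x_1,\dots,x_c]]$. If $p\in\m$ is a nonzerodivisor, then $p$ is part of a system of parameters, and $R$ is a finite extension of $O[[x_1,\dots,x_{c-1}]]$ for a Cohen ring $O$. In both cases, Proposition \ref{prop:large-order} and Lemma \ref{lem:trace} give the result. In particular, (2) is proved.

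For the general case of (1), let $R_1$ be the quotient of $R$ by its $p$-power torsion and let $R_2=R/p$. The closed subschemes $\Spec R_1$ and $\Spec R_2$ cover $\Spec R$ and meet in $\Spec(R_1/p)$. So there is an exact Mayer--Vietoris sequence, with coefficients in $\Z/p$,
\[
\HH^{c+1}_\m(R)\longrightarrow\HH^{c+1}_\m(R_1)\oplus\HH^{c+1}_\m(R_2)\longrightarrow\HH^{c+1}_\m(R_1/p).
\]
The $\Fp$-algebra $R_1/p$ is zero or has dimension at most $c-1$. Its coherent local cohomology therefore vanishes in degrees $c$ and $c+1$, and the last term is zero by \eqref{eq:ASW}. One of $R_1$ and $R_2$ has dimension $c$, so the middle term is nonzero by the cases already treated. Hence the first term is nonzero.
\end{proof}

\subsection{The bound on the \'etale-dimension}

\begin{theorem}\label{thm:local}
For every point $x$ of a locally Noetherian scheme $X$ we have $e(x)\leq\nu(x)$. Equality holds if $\Ocal_{X,x}$ is regular.
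\end{theorem}
\begin{proof}
Put $R=\Ocal_{X,x}^{\sh}$, $c=c(x)$ and $\nu=\nu(x)$. If $c=0$, both sides are zero. So assume that $c\geq 1$, and hence $\nu\geq 2$. As $R$ is strictly henselian,
\begin{equation}\label{eq:shift}
\HH^i(U_x,\Z/\ell)\simeq\HH^{i+1}_\m(R,\Z/\ell)\qquad(i\geq 1).
\end{equation}
By Theorem \ref{thm:nonvanishing}, $\HH^{\nu-1}(U_x,\Z/\ell)\neq 0$ for some prime $\ell$. Thus $e(x)\leq\nu$.

Now let $R$ be regular. We must show that $U_x$ is $(\nu-2)$-connected. It is irreducible, which settles the case $c=1$. Let $c\geq 2$. Since $U_x$ is normal and Noetherian, it suffices to consider finite groups in degree $1$ and the groups $\Z/\ell$, for all primes $\ell$, in higher degrees \cite[Lemma 9.3]{hemelaer}. Degree $1$ is covered by Theorem \ref{thm:purity}(1). Moreover, $\HH^i_\m(R,\Z/\ell)=0$ for all $i<\nu$ and all $\ell$. This is Theorem \ref{thm:purity}(2) in residue characteristic $0$, and Theorem \ref{thm:purity}(3) in positive residue characteristic. We conclude by \eqref{eq:shift}.
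\end{proof}

\section{Calculation of the dimension}\label{sec:global}

\subsection{Locally Noetherian schemes}

\begin{theorem}\label{thm:main}
Let $X$ be a nonempty locally Noetherian scheme. Then $X_\et$ is without boundary, and
\[
\dim X_\et~=~\sup_x e(x)~\leq~\sup_x\nu(x),
\]
where $x$ runs through the locally closed points of $X$. If $X$ is regular, then
\[
\dim X_\et~=~\sup_x\nu(x).
\]
\end{theorem}

Once $e(x)$ is known to be finite, the first equality is also contained in \cite[Proposition 9.14]{hemelaer}.

\begin{proof}
Every $e(x)$ is finite by Theorem \ref{thm:local}. By Proposition \ref{prop:pointwise}, a monomorphism that is $n$-pure for all $n$ is bijective on all stalks, hence invertible. So there is no boundary.

Let $n\geq 0$. Suppose that $x$ is closed in an open subset $Y\subseteq X$ and that $e(x)>n$. Then $Y-\{x\}\subset Y$ is $(n-1)$-pure and not invertible, so $\dim X_\et>n$.

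Conversely, suppose that $\dim X_\et>n$. Then there is an $(n-1)$-pure open immersion $V\subsetneq Y$, with $Y$ affine and \'etale over an affine open of $X$. Choose a closed point $y$ of $Y$ outside $V$, and let $x$ be its image. By Chevalley's theorem $\{x\}$ is constructible, hence locally closed. By Proposition \ref{prop:pointwise} we have $e(x)=e(y)>n$.

This proves the first equality. The rest follows from Theorem \ref{thm:local}.
\end{proof}

Every point specializes to a closed point of an affine neighborhood. So the supremum of $c(x)$ over the locally closed points is the Krull dimension, and we obtain:

\begin{corollary}\label{cor:upper}
Let $X$ be locally Noetherian of Krull dimension $d\geq 1$.
\begin{enumerate}
\item We have $1\leq\dim X_\et\leq 2d$. If $X$ is a regular $\Q$-scheme, then $\dim X_\et=2d$.
\item If all locally closed points of $X$ have positive residue characteristic, then $\dim X_\et\leq d+1$, with equality if $X$ is regular.
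\end{enumerate}
\end{corollary}

\subsection{The chain of subtoposes for a regular scheme}

The next statement extends \cite[Proposition 9.5]{hemelaer} from excellent regular $\Q$-schemes to all regular schemes. By Theorem \ref{thm:subtopos}, it determines each $(X_\et)_{\leq n}$ completely.

\begin{proposition}\label{prop:chain}
Let $X$ be regular, let $x\in X$, and put $c=c(x)$. The smallest $n$ such that $x$ lies in $(X_\et)_{\leq n}$ is $0$ if $c=0$. For $c\geq 1$ it is
\begin{enumerate}
\item $c+1$, if $x$ has positive residue characteristic;
\item $2c$, if some nonempty open subscheme of $\cl{x}$ is a $\Q$-scheme;
\item $\min(2c,c+2)$, in the remaining case.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorems \ref{thm:subtopos} and \ref{thm:local}, we are looking for the smallest $n$ such that the points $z\in\cl{x}$ with $\nu(z)\leq n$ are dense in $\cl{x}$. This number is at most $\nu(x)$, which settles the case $c=0$. In case (1) we have $\nu\geq\nu(x)$ on all of $\cl{x}$. In case (2) the same holds on a nonempty open subset. So in both cases the answer is $\nu(x)$.

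In case (3) we have $\nu(x)=2c$, and every other $z\in\cl{x}$ has $\nu(z)\geq c(z)+1\geq c+2$. It remains to see that the points with $\nu(z)=c+2$ are dense. Let $\Spec B$ be a nonempty affine open of the integral scheme $\cl{x}$. Then $B$ has characteristic $0$, and some prime $p$ is not invertible in $B$. A prime $z$ that is minimal over $pB$ has height one. Since $\Ocal_{X,z}$ is a catenary domain, $c(z)=c+1$. Hence $\nu(z)=c+2$.
\end{proof}

\subsection{Varieties and arithmetic schemes}

We first recall a standard fact.

\begin{lemma}\label{lem:dense-open}
Let $X$ be locally Noetherian of finite Krull dimension $d\geq 1$, and let $X'\subseteq X$ be a dense open subset. Then $X'$ has Krull dimension at least $d-1$. If $X$ is Jacobson, then $X'$ has Krull dimension $d$.
\end{lemma}
\begin{proof}
Choose a chain $\p_0\subsetneq\dots\subsetneq\p_d$ in an affine open $\Spec B$. The prime $\p_0$ is minimal, so there is an $f\notin\p_0$ with $D(f)\subseteq X'$. For $i=1,\dots,d-1$ in turn, consider the two-dimensional local domain $(B/\p_{i-1})_{\p_{i+1}}$. It has infinitely many primes of height one, and only finitely many of them contain $f$. So we can replace $\p_i$ by a prime not containing $f$. In the end $f\notin\p_{d-1}$, which proves the first claim. If $B$ is Jacobson, then the non-maximal prime $\p_{d-1}$ lies in a maximal ideal not containing $f$.
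\end{proof}

\begin{theorem}\label{thm:jacobson}
Let $X$ be an excellent Jacobson scheme of finite Krull dimension $d\geq 1$. If $X$ is a $\Q$-scheme, then $\dim X_\et=2d$. If all closed points of $X$ have positive residue characteristic, then $\dim X_\et=d+1$.
\end{theorem}
\begin{proof}
The locally closed points of a Jacobson scheme are closed, so Corollary \ref{cor:upper} gives the upper bounds. For the lower bounds we may assume that $X$ is reduced. Its regular locus is then open and dense, so by Lemma \ref{lem:dense-open} it contains a point $x$ with $c(x)=d$. This point is closed. By Theorems \ref{thm:main} and \ref{thm:local}, $\dim X_\et\geq e(x)=\nu(x)$.
\end{proof}

\begin{corollary}\label{cor:finite-type}
Let $X$ be a scheme of Krull dimension $d\geq 1$. If $X$ is of finite type over a field of characteristic $0$, then $\dim X_\et=2d$. If $X$ is of finite type over a field of characteristic $p$, or over $\Z$, then $\dim X_\et=d+1$. In all these cases $X_\et$ is without boundary.
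\end{corollary}

\subsection{Example: curves and affine spaces}

By Corollary \ref{cor:finite-type}, every curve over every field has a two-dimensional petit \'etale topos. For affine spaces of relative dimension $m\geq 1$, Theorem \ref{thm:main} gives the following values.
\[
\begin{array}{c|cccc}
X&\Aff^m_{\Q}&\Aff^m_{\Fp}&\Aff^m_{\Z}&\Aff^m_{\Z_p}\\ \hline
\dim X_\et&2m&m+1&m+2&\max(2m,m+2)
\end{array}
\]
The last two entries differ for $m\geq 3$. The reason is that the closed points of the generic fiber are locally closed in $\Aff^m_{\Z_p}$, but not in $\Aff^m_\Z$.

\section{The possible values of the dimension}\label{sec:range}

\subsection{Lower bounds}

We will twice use Hartshorne's theorem that a Noetherian local ring of depth at least $2$ has a connected punctured spectrum \cite[Proposition 2.1]{hartshorne}.

\begin{proposition}\label{prop:lower}
Let $X$ be Noetherian of finite Krull dimension $d\geq 2$. Then $\dim X_\et\geq 2$. If $X$ is excellent, then $\dim X_\et\geq d$. If $X$ is an excellent $\Q$-scheme, then $\dim X_\et\geq 2d-2$.
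\end{proposition}
\begin{proof}
We may assume that $X$ is reduced. If $X$ is excellent, then by Lemma \ref{lem:dense-open} its regular locus contains a locally closed point $x$ with $c(x)\geq d-1$. Then $e(x)=\nu(x)$ is at least $d$, and at least $2d-2$ in characteristic $0$. Now apply Theorem \ref{thm:main}.

In general, choose a two-dimensional local ring $R$ of $X$. It has infinitely many primes $\p$ of height one, and by flatness each of them lies under a prime $\q$ of height one in the completion $\widehat{R}$. The singular locus of $\widehat{R}_{\mathrm{red}}$ is closed and nowhere dense, so it contains only finitely many primes of height one. We can therefore choose $\p$ and $\q$ such that $(\widehat{R}_\q)_{\mathrm{red}}$ is a discrete valuation ring. Then $\Spec(\widehat{R}_\q)^{\sh}$ is irreducible, and it surjects onto $\Spec R_\p^{\sh}$ by faithful flatness. So $U_y$ is connected for the point $y\in X$ given by $\p$, that is, $e(y)\geq 2$.

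Take an affine neighborhood $\Spec B$ of $y$ and a nonzerodivisor $t\in B$ vanishing at $y$. After shrinking, $y$ is the only associated point of $B/tB$. At every other point $z\in V(t)$, the ring $\Ocal_{X,z}^{\sh}$ has depth at least $2$, so $e(z)\geq 2$. Thus $e\geq 2$ on all of $V(t)$, and this set contains a locally closed point of $X$.
\end{proof}

\subsection{Example: unions of two linear spaces}

\begin{example}\label{ex:point}
Let $d\geq 1$. Take two $d$-dimensional linear subspaces of $\Aff^{2d}_k$ that meet only at the origin $x$, and let $X$ be the spectrum of the local ring of their union at $x$. Then $U_x$ is disconnected, so $e(x)=1$. The complement of $x$ is regular of Krull dimension $d-1$. For $d=1$ we find $\dim X_\et=1$. For $d\geq 2$, we find $\dim X_\et=2d-2$ if the field $k$ has characteristic $0$, and $\dim X_\et=d$ otherwise.
\end{example}

\begin{example}\label{ex:hyperplanes}
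Let $d\geq 2$, and let $X$ be the spectrum of the local ring at the origin $x$ of the union of two coordinate hyperplanes in $\Aff^{d+1}_\Q$. We claim that $\dim X_\et=2d-1$. All other points have $e\leq 2d-2$, so it suffices to show that $e(x)=2d-1$.

The scheme $U_x$ is the union of two closed subschemes $U'$ and $U''$. Both are $(2d-2)$-connected by Theorem \ref{thm:local}. Their intersection $U_0$ is $(2d-4)$-connected, and $\HH^{2d-3}(U_0,\Z/2)\neq 0$ by Theorem \ref{thm:nonvanishing}.

A torsor on $U_x$ under a constant group has sections over $U'$ and $U''$. As $U_0$ is connected, we can translate one of them so that they agree on $U_0$, and then they glue. So $U_x$ is $1$-connected. For $A$ abelian and $2\leq i\leq 2d-2$, the Mayer--Vietoris sequence gives $\HH^i(U_x,A)\simeq\HH^{i-1}(U_0,A)$. Hence $U_x$ is $(2d-3)$-connected and not $(2d-2)$-connected, as claimed.
\end{example}

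\subsection{Example: a ring that is singular at every closed point}

Excellence cannot be dropped from Theorem \ref{thm:jacobson}. To see this, we insert a cyclic quotient singularity at every closed point of affine space. The method of adding singularities one at a time belongs to the tradition of examples by Nagata and Hochster \cite{hochster}.

\begin{proposition}\label{prop:non-excellent}
For every $d\geq 2$ and every prime field $k_0$, there is a Noetherian Jacobson domain $R$ of Krull dimension $d$, containing $k_0$, with $\dim(\Spec R)_\et=2$.
\end{proposition}
\begin{proof}
Choose a prime $\ell$ invertible in $k_0$. Let $k=\overline{k_0}(a_1,a_2,\dots)$ be purely transcendental, and put $A=k[t_1,\dots,t_d]$. This ring is countable and Noetherian, so we can list its primes without repetition as $\p_1=0,\p_2,\p_3,\dots$.

\emph{Construction.} We define finite free extensions $A=R_0\subseteq R_1\subseteq\cdots$ with the following property.
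\begin{itemize}
\item[$(*)$] If a prime $\q$ of $R_{n-1}$ lies over one of $\p_1,\dots,\p_{n-1}$, then $\q R_n$ is prime and $R_{n-1}\to R_n$ is \'etale over $\q$.
\end{itemize}
If $\p_n$ is not maximal, put $R_n=R_{n-1}$. Otherwise, by prime avoidance, choose $f_1,\dots,f_d\in\p_n$ outside $\p_1\cup\dots\cup\p_{n-1}$ that form a system of parameters of $A_{\p_n}$.

There are finitely many primes $\q$ as in $(*)$, and each $R_{n-1}/\q$ is a finitely generated $k$-algebra. For $m$ large, these algebras and the images of the $f_i$ in them are all defined over $\overline{k_0}(a_1,\dots,a_m)$. Each residue field then has the form $\kappa(\q)=L_\q(a_{m+1},a_{m+2},\dots)$, where the displayed elements are algebraically independent over a subfield $L_\q$ with $f_i\in L_\q^\times$. Put
\[
S_n=R_{n-1}[y_1,\dots,y_d]/(y_i^\ell-a_{m+i}f_i : 1\leq i\leq d).
\]
Let $\mu_\ell(k)$ act by scaling all $y_i$ simultaneously, and let $R_n\subseteq S_n$ be the ring of invariants. It is free over $R_{n-1}$ on the monomials with all exponents less than $\ell$ and total degree divisible by $\ell$. In particular it is a direct summand of $S_n$.

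The ring $S_n\otimes\kappa(\q)$ is obtained from $\kappa(\q)$ by adjoining $\ell$-th roots of independent variables, so it is a finite separable field extension. The same then holds for its subring $R_n\otimes\kappa(\q)$. By flatness, $R_n/\q R_n$ embeds in this field and $R_n$ is \'etale over $\q$. This proves $(*)$.

\emph{Properties of the union.} Put $R=\bigcup_nR_n$. This is an integral extension of $A$, so it is Jacobson of Krull dimension $d$. It is a domain by $(*)$ applied to $\p_1=0$.

Let $\mathfrak{P}$ be a prime of $R$, lying over $\p_n$, and put $\q=\mathfrak{P}\cap R_n$. By $(*)$, the ideal $\q R_s$ is prime for each $s\geq n$, so by incomparability it is the only prime of $R_s$ over $\q$. Hence $\mathfrak{P}=\q R$ is finitely generated, and $R$ is Noetherian by Cohen's criterion. Moreover, $(R_n)_\q\to R_{\mathfrak{P}}$ is ind-\'etale, so these two rings have the same strict henselization.

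\emph{The closed points.} Suppose that $\mathfrak{P}$, and hence $\p_n$, is maximal. Let $T$ be the strict henselization of $R_{n-1}$ at $\mathfrak{P}\cap R_{n-1}$. As $R_{n-1}$ is finite free over $A$, the ring $T$ is Cohen--Macaulay of dimension $d$, with system of parameters $f_1,\dots,f_d$. The finite free $T$-algebras $R_n\otimes T\subseteq S_n\otimes T$ are local, because the $y_i$ are nilpotent modulo the maximal ideal of $T$. So $R_n\otimes T=R_{\mathfrak{P}}^{\sh}$.

At each point of the punctured spectrum of $S_n\otimes T$ some $y_i$ is invertible, so $\mu_\ell(k)$ acts freely there. This punctured spectrum is therefore a $\Z/\ell$-torsor over $U_{\mathfrak{P}}$. It is connected, since $S_n\otimes T$ has depth $d\geq 2$. Hence $U_{\mathfrak{P}}$ is connected but not $1$-connected, which means that $e(\mathfrak{P})=2$. All locally closed points of $\Spec R$ are closed, so Theorem \ref{thm:main} finishes the proof.
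\end{proof}

\subsection{The complete list}

\begin{theorem}\label{thm:range}
Fix an integer $d\geq 2$ and a prime $p$. Let $X$ run through the Noetherian schemes of Krull dimension $d$ in one of the six classes below. Then the values taken by $\dim X_\et$ are exactly the integers in the indicated interval.
\[
\begin{array}{l|cc}
&\text{excellent}&\text{arbitrary}\\ \hline
\text{schemes over }\Q&[2d-2,\,2d]&[2,\,2d]\\
\text{schemes over }\Fp&[d,\,d+1]&[2,\,d+1]\\
\text{all schemes}&[d,\,2d]&[2,\,2d]
\end{array}
\]
For $d=1$ the values are $1$ and $2$ in each class, and for $d=0$ the only value is $0$.
\end{theorem}
\begin{proof}
Let $d\geq 2$. No other values occur, by Corollary \ref{cor:upper} and Proposition \ref{prop:lower}. The intervals $[2d-2,2d]$ and $[d,d+1]$ are realized by affine spaces and by Examples \ref{ex:point} and \ref{ex:hyperplanes}. In each of the other four classes, the left endpoint is realized by a scheme $X_0$ from Example \ref{ex:point} or Proposition \ref{prop:non-excellent}.

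Every $n\in[2,2d]$ is attained by an excellent $\Q$-scheme of Krull dimension $\lceil n/2\rceil\leq d$, namely an affine space or the scheme of Example \ref{ex:hyperplanes}. Every $n\in[2,d+1]$ is attained by $\Aff^{n-1}_{\Fp}$. The dimension of a disjoint union is the maximum of the dimensions, so disjoint unions of these schemes with $X_0$ give the remaining values.

For $d\leq 1$, use Theorem \ref{thm:main}, the affine line and Example \ref{ex:point}.
\end{proof}

\subsection{Example: non-Noetherian schemes}

Both the absence of a boundary and the upper bound in Theorem \ref{thm:main} fail for general schemes. In the two examples below all local rings are strictly henselian, so the \'etale and Zariski toposes agree.

If $X$ is the spectrum of the valuation ring of $\overline{\Q}_p$, then $X_\et$ is the topos of sheaves on the Sierpi\'nski space. This topos is zero-dimensional and not Boolean, so it has a boundary \cite[\S\S 8.6, 8.8]{hemelaer}.

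If $X$ is the spectrum of the ring of eventually constant sequences of complex numbers, then $X$ has Krull dimension $0$ and underlying space $\mathbb{N}\cup\{\infty\}$. The open subset $\mathbb{N}$ is dense, hence $(-1)$-pure. It is not $0$-pure, because the parity function does not extend continuously to $\infty$. So $\dim X_\et\geq 1$.

\appendix

\section{Classes of large order in mixed characteristic}\label{app}

Fix a prime $p$ and integers $n,r\geq 1$. Put $\Lambda=\Z/p^n$ and $x=(x_1,\dots,x_r)$. We prove the remaining case of Proposition \ref{prop:large-order}.

\begin{proposition}\label{prop:appendix}
Let $O$ be a Cohen ring and let $Z=V(p,x_1,\dots,x_r)$. Then $\HH^{r+2}_Z(O[x],\Lambda)$ contains an element of order $p^n$.
\end{proposition}

The strategy is to go up the cyclotomic tower, calculate in characteristic $p$, and take Galois invariants. It is borrowed from the Fontaine--Herr approach to the Galois cohomology of $p$-adic fields \cite{herr}. The passage to characteristic $p$ uses the following theorem.

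\begin{theorem}[Tilting {\cite[Theorem 2.2.7]{CS}}]\label{thm:tilting}
Let $S$ be a perfectoid ring, complete with respect to an element $\varpi$ with $\varpi^p\mid p$. Let $Z$ be a closed subset of $\Spec(S/\varpi)\simeq\Spec(S^\flat/\varpi^\flat)$. Then there is an identification
\[
R\Gamma_Z(S,\Lambda)\simeq R\Gamma_Z(S^\flat,\Lambda)
\]
in the derived $\infty$-category, functorial in $S$ and $Z$.
\end{theorem}

Perfectoid rings are meant here in the integral sense, so they include the perfect $\Fp$-algebras.

\subsection{Cohomology at the top of the tower}

For a perfect field $k$ of characteristic $p$, put $V_k=W(k)[\zeta_{p^\infty}]$. This is a valuation ring with residue field $k$, and its $p$-adic completion is perfectoid. The tilt $V_k^\flat$ of this completion is a complete perfect valuation ring of rank one with residue field $k$. Let $\n_k$ be its maximal ideal and $L_k$ its fraction field. The element $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ satisfies $0\neq\epsilon-1\in\n_k$.

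The group $\Gamma=\Z_p^\times$ acts on $V_k$ over $W(k)$ by $\gamma_a(\zeta_{p^s})=\zeta_{p^s}^a$. It then acts on $V_k^\flat$, with $\gamma_a(\epsilon)=\epsilon^a$. We consider the rings
\[
B=\Z_p[x^{1/p^\infty}],\qquad B_k=V_k[x^{1/p^\infty}],\qquad Q_k=V_k^\flat[x^{1/p^\infty}],\qquad P_k=k[x^{1/p^\infty}].
\]
In the spectra of $B$, $B_k$ and $P_k$, let $Z$ be the closed point $V(p,x)$. In $\Spec Q_k$, let $Z$ be $V(\epsilon-1,x)$. We write $j$ for the inclusion of the open subset $D(p)$ in $\Spec B$ or $\Spec B_k$, and for the inclusion of $D(\epsilon-1)$ in $\Spec Q_k$. For both $B_k$ and $Q_k$, the reduced complement of this open subset is $\Spec P_k$. Finally, put
\[
N_k=W_n(L_k)/W_n(\n_k),\qquad\overline{N}_k=W_n(L_k)/W_n(V_k^\flat).
\]
The Frobenius $\varphi$ is an automorphism of these groups, and it commutes with $\Gamma$.

\begin{lemma}\label{lem:top}
We have $\HH^i_Z(B_k,j_!\Lambda)=0$ for $i\neq r+2$. There are isomorphisms
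\[
\HH^{r+2}_Z(B_k,j_!\Lambda)\simeq C_r(N_k),\qquad\HH^{r+2}_Z(B_k,\Lambda)\simeq C_r(\overline{N}_k).
\]
They are $\Gamma$-equivariant and natural in $k$, and under them $j_!\Lambda\to\Lambda$ corresponds to the projection $N_k\to\overline{N}_k$.
\end{lemma}
\begin{proof}
The $p$-adic completion $\widehat{B}_k$ is perfectoid, and its tilt is the $(\epsilon-1)$-adic completion $\widehat{Q}_k$. The surjection $\widehat{B}_k\to P_k$ tilts to the surjection $\widehat{Q}_k\to P_k$. So Theorems \ref{thm:gluing} and \ref{thm:tilting} identify the two restriction maps
\[
R\Gamma_Z(B_k,\Lambda)\to R\Gamma_Z(P_k,\Lambda)\qquad\text{and}\qquad R\Gamma_Z(Q_k,\Lambda)\to R\Gamma_Z(P_k,\Lambda),
\]
equivariantly and naturally in $k$. Their fibers are $R\Gamma_Z(B_k,j_!\Lambda)$ and $R\Gamma_Z(Q_k,j_!\Lambda)$. We may therefore replace $B_k$ by $Q_k$.

Let $\mathcal{I}$ be the ideal sheaf of $\Spec P_k$ in $\Spec Q_k$. The sequence \eqref{eq:ASW} for $Q_k$ surjects termwise onto the direct image of the one for $P_k$. The kernels form an exact sequence
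\begin{equation}\label{eq:ASW-ideal}
0\longrightarrow j_!\Lambda\longrightarrow W_n\mathcal{I}\xrightarrow{\ \varphi-1\ }W_n\mathcal{I}\longrightarrow 0.
\end{equation}
We calculate $R\Gamma_Z(Q_k,W_n\mathcal{I})$ with the $\Gamma$-stable opens $D(\epsilon-1),D(x_1),\dots,D(x_r)$. By \eqref{eq:witt-monomials}, the extended \v{C}ech complex is
\[
\bigl[W_n(\n_k)\to W_n(L_k)\bigr]\otimes_\Z\bigotimes_{i=1}^r\bigl[\Z[x_i^{1/p^\infty}]\to\Z[x_i^{\pm1/p^\infty}]\bigr],
\]
with each factor placed in degrees $0$ and $1$. Its only cohomology is $T_r(N_k)$, in degree $r+1$. In the same way, the only cohomology of $R\Gamma_Z(Q_k,W_n\Ocal)$ is $T_r(\overline{N}_k)$, in degree $r+1$. By Lemma \ref{lem:shift}, $\varphi-1$ is injective on both groups. The claims now follow from \eqref{eq:ASW-ideal} and \eqref{eq:ASW}.
\end{proof}

\subsection{Descent}

The cyclotomic tower is ramified along $p=0$. This is why we descend with coefficients in $j_!\Lambda$.

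\begin{lemma}\label{lem:descent}
Pullback is an isomorphism $\HH^{r+2}_Z(B,j_!\Lambda)\simeq\HH^{r+2}_Z(B_{\Fp},j_!\Lambda)^\Gamma$.
\end{lemma}
\begin{proof}
The finite morphism $\pi:\Spec B[\zeta_{p^s}]\to\Spec B$ is a torsor under $\Gamma_s=(\Z/p^s)^\times$ over $D(p)$. The stalks of $\pi_*j_!\Lambda$ are therefore $\Lambda[\Gamma_s]$ on $D(p)$ and zero elsewhere. It follows that the derived $\Gamma_s$-invariants of $\pi_*j_!\Lambda$ are $j_!\Lambda$. Applying $R\Gamma_Z$ gives a Hochschild--Serre spectral sequence for each $s$.

Since $Z$ is cut out by finitely many equations, cohomology with supports in $Z$ commutes with the colimit $B_{\Fp}=\varinjlim_sB[\zeta_{p^s}]$. In the colimit we obtain a spectral sequence of continuous cohomology
\[
\HH^a\bigl(\Gamma,\HH^b_Z(B_{\Fp},j_!\Lambda)\bigr)~\Longrightarrow~\HH^{a+b}_Z(B,j_!\Lambda).
\]
By Lemma \ref{lem:top} it is concentrated in the row $b=r+2$.
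\end{proof}

\subsection{An invariant Witt vector}

\begin{lemma}\label{lem:invariant}
There is a $\Gamma$-invariant element $h\in N_{\Fp}$ whose image in $\overline{N}_k$ has order $p^n$ for every perfect field $k$ of characteristic $p$.
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $\Q_p((u))$ by $\gamma_a(u)=(1+u)^a-1$. This action preserves the subrings $\Q_p[[u]]$, $\Z_p[[u]]$ and $\Z_p[[u]][1/u]$. The series $\tau=\log(1+u)$ satisfies $\gamma_a(\tau)=a\tau$.

Put $m=(p-1)p^{n-1}$, so that $a^m\equiv 1\pmod{p^n}$ for all $a\in\Z_p^\times$. Let $g\in u^{-1}\Z_p[u^{-1}]$ be the principal part of $\tau^{-m}$, multiplied by the power of $p$ that makes it integral and nonzero modulo $p$. Since $\gamma_a(\tau^{-m})=a^{-m}\tau^{-m}$, we have
\begin{equation}\label{eq:eigen}
\gamma_a(g)-a^{-m}g~\in~\Q_p[[u]]\cap\Z_p[[u]][1/u]~=~\Z_p[[u]].
\end{equation}

The element $[\epsilon]-1$ is topologically nilpotent in $W_n(V_{\Fp}^\flat)$ and invertible in $W_n(L_{\Fp})$. So $u\mapsto[\epsilon]-1$ defines a $\Gamma$-equivariant ring map
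\[
\Z_p[[u]][1/u]\longrightarrow W_n(L_{\Fp})
\]
that sends $\Z_p[[u]]$ into $W_n(V^\flat_{\Fp})$. We denote the image of $g$ again by $g$. As $p^n=0$ in the target, \eqref{eq:eigen} gives $\gamma_a(g)-g\in W_n(V_{\Fp}^\flat)$.

Put $h=\varphi(g)-g$. The Frobenius is the identity on $W_n(V_{\Fp}^\flat)/W_n(\n_{\Fp})=W_n(\Fp)$. Hence
\[
\gamma_a(h)-h=(\varphi-1)(\gamma_a(g)-g)~\in~W_n(\n_{\Fp}),
\]
so the class of $h$ in $N_{\Fp}$ is $\Gamma$-invariant.

The zeroth Witt component $g_0$ of $g$ is a nonzero polynomial in $(\epsilon-1)^{-1}$ over $\Fp$ without constant term. So $g_0$ has negative valuation, and the same holds for $h_0=g_0^p-g_0$. Therefore
\[
p^{n-1}h=(0,\dots,0,h_0^{p^{n-1}})
\]
does not lie in $W_n(V_k^\flat)$ for any $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:appendix}]
Take $h$ as in Lemma \ref{lem:invariant}. The element $h\,x^{-\mathbf{1}}\in C_r(N_{\Fp})$ is $\Gamma$-invariant. By Lemmas \ref{lem:top} and \ref{lem:descent}, it comes from a class in $\HH^{r+2}_Z(B,j_!\Lambda)$. Let $\beta$ be the image of that class in $\HH^{r+2}_Z(B,\Lambda)$. For every perfect field $k$ of characteristic $p$, the pullback of $\beta$ to $B_k$ is $h\,x^{-\mathbf{1}}\in C_r(\overline{N}_k)$. It has order $p^n$ by Lemmas \ref{lem:shift} and \ref{lem:invariant}.

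The ring $B$ is the union of the polynomial rings $\Z_p[x^{1/p^s}]$. So for some $s$, the class $\beta$ comes from a class $\beta'\in\HH^{r+2}_Z(\Z_p[y],\Lambda)$, where $y_i=x_i^{1/p^s}$.

Let $k$ be the perfect closure of the residue field of $O$. There is a local homomorphism $O\to W(k)$ \cite[Theorem 29.2]{matsumura}. The map $\Z_p[y]\to B_k$ therefore factors as
\[
\Z_p[y]\longrightarrow O[y]\longrightarrow B_k.
\]
The image of $\beta'$ in $\HH^{r+2}_Z(O[y],\Lambda)$ is killed by $p^n$, and it maps to an element of order $p^n$. So it has order $p^n$. Renaming $y$ as $x$ finishes the proof.
\end{proof}

\end{document}
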